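\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,left=2.3cm,right=2.3cm,bottom=2.5cm,top=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bq}{\overline{\mathbb{Q}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Sym}{\mathrm{Sym}}
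\newcommand{\Std}{\mathrm{Std}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}

\begin{document}
\title{Motivic modularity of Kloosterman moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conjectures of Evans type identify Galois representations attached to moments of Kloosterman sheaves with those of modular forms. We lift several of these identifications to isomorphisms of Nori motives over $\Q$. In particular, we prove Qin's conjecture that $\M_2^6(-3)$ and $\M_3^{(2,2)}$ are isomorphic, we find a second isomorphism between Kloosterman motives of different ranks, and we show that $\M_4^4$ is a Tate twist of the motive of a newform of weight $6$ and level $10$. Deligne's conjecture on critical values follows for these motives. We also evaluate two fourth moments of hyper-Bessel functions as critical $L$-values.
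\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N=n+1\geq 2$. For a prime $p$ and $a\in\mathbb{F}_p^\times$, the \textit{Kloosterman sum} of rank $N$ is
$$\Kl_N(a;p)=\sum_{x_1\cdots x_N=a}\exp\Bigl(\frac{2\pi i}{p}(x_1+\dots+x_N)\Bigr).$$
Up to sign, it is the trace function of Deligne's sheaf $\Kl_N$ on $\Gm$. Its archimedean counterparts are the \textit{hyper-Bessel functions}
$$\bI_N(x)=\sum_{m\geq0}\frac{x^m}{m!^N},\qquad
\bK_N(x)=\int_{\substack{y_1\cdots y_N=x\\ y_i>0}}e^{-(y_1+\dots+y_N)}\,\frac{dy_1}{y_1}\cdots\frac{dy_n}{y_n}.$$

Applying the representation of $\mathrm{SL}_N$ of highest weight $\lambda$ to $\Kl_N$, and summing the Frobenius traces over $a$, gives a \textit{moment} of the sheaf. Apart from elementary terms, these moments are the Frobenius traces of a pure Nori motive $\M_N^\lambda$ over $\Q$. It was constructed by Fres\'an--Sabbah--Yu \cite{FSY22} for symmetric powers, in which case it is written $\M_N^k$, and by Qin \cite{Qin} in general. The Galois representations had been constructed earlier by Yun \cite{Yun}.

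\begin{exe}\label{exe:known}
For each motive in the following table, the $\ell$-adic realization is known to be the Galois representation of a newform $f$, twisted by $\Q_\ell(-h)$.
\begin{center}
\begin{tabular}{lcccl}
\toprule
Motive & weight of $f$ & level of $f$ & $h$ & References\\
\midrule
$\M_2^5$ & $3$ & $15$ & $2$ & \cite{PTV,Livne}\\
$\M_2^6$ & $4$ & $6$ & $2$ & \cite{HSGS}\\
$\M_2^8$ & $6$ & $6$ & $2$ & \cite{Yun}\\
$\M_3^{(2,1)}$ & $2$ & $14$ & $4$ & \cite[Thm.\,1.7]{Qin}\\
$\M_3^{(2,2)}$ & $4$ & $6$ & $5$ & \textit{ibid.}\\
$\M_3^4$ & $4$ & $14$ & $3$ & \textit{ibid.}\\
$\M_4^3$ & $3$ & $15$ & $4$ & \textit{ibid.}\\
$\M_4^4$ & $6$ & $10$ & $4$ & \textit{ibid.}\\
$\M_5^3$ & $4$ & $33$ & $5$ & \textit{ibid.}\\
\bottomrule
\end{tabular}
\end{center}
The forms of weight $3$ have complex multiplication by $\Q(\sqrt{-15})$. The others have trivial character.
\end{exe}

The entries due to Yun and Qin are proved through modularity theorems for Galois representations, which produce no morphism of motives. They therefore say nothing about Hodge structures or periods. The Tate conjecture predicts that such morphisms exist. Having noticed that one newform appears twice in the table, Qin proposed the following \cite[Conj.\,5.19]{Qin}.

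\begin{conj}[Qin]\label{conj:qin}
There is an isomorphism $\M_3^{(2,2)}\simeq \M_2^6(-3)$.
\end{conj}

More is known in rank $N=2$. The fifth moment was related to a singular K3 surface in \cite{PTV}, and the sixth to the universal elliptic curve over $X_1(6)$ in \cite{HSGS}. Zhou \cite{Zhou} proved formulas of Broadhurst and Mellit \cite{Bro} that express integrals of five, six and eight Bessel functions as critical values, and Fres\'an--Sabbah--Yu \cite{FSY23} interpreted such formulas as instances of Deligne's conjecture. Further modular Galois representations in rank two have been found by Lim--Tu--Yu \cite{LTY}. Our concern is mainly with ranks $3$ and $4$.

\subsection{Main results}
For a newform $f$ with rational coefficients, let $\M(f)$ be its motive \cite{Scholl}, normalized so that $L(\M(f),s)=L(f,s)$. We write $f_{4,6}$, $f_{6,6}$, $f_{6,10}$ and $f_{2,14}$ for the newforms with labels 6.4.a.a, 6.6.a.a, 10.6.a.a and 14.2.a.a in \cite{lmfdb}.

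\begin{thm}\label{thm:main}
There are isomorphisms of Nori motives over $\Q$ as follows.
\begin{enumerate}
\item $\M_3^{(2,2)}\simeq\M(f_{4,6})(-5)$ and $\M_2^6\simeq\M(f_{4,6})(-2)$. In particular, Conjecture~\ref{conj:qin} is true.
\item $\M_4^4\simeq\M(f_{6,10})(-4)$ and $\M_2^8\simeq\M(f_{6,6})(-2)$.
\item $\M_3^{(2,1)}\simeq\M(f_{2,14})(-4)=\rH^1(X_0(14))(-4)$.
\item $\M_4^3\simeq\M_2^5(-2)\otimes\chi_5$, where $\chi_5$ is the Artin motive of the character $\left(\frac{\cdot}{5}\right)$. Over $\bq$, both sides are direct summands of $\Sym^2\rH^1(E)(-4)$, for an elliptic curve $E$ with complex multiplication by $\Q(\sqrt{-15})$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:deligne}
Deligne's conjecture \cite{Del} holds at all critical integers for
$$\M_3^{(2,1)},\quad \M_3^{(2,2)},\quad \M_4^3,\quad \M_4^4,\quad \M_2^5,\quad \M_2^6,\quad \M_2^8.$$
\end{cor}

The geometry behind Theorem~\ref{thm:main} also gives exact formulas. Let
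$$\bJ_4(x)=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\sum_{m\geq0}\frac{x^{m+\varepsilon}}{\Gamma(m+\varepsilon+1)^4}$$
be the logarithmic companion of $\bI_4$.

\begin{thm}\label{thm:integrals}
We have
$$\int_0^\infty \bI_3(x)^2\,\bK_3(x)^2\,dx=6\,L(f_{4,6},2),\qquad
\int_0^\infty \bI_4(x)\,\bJ_4(x)\,\bK_4(x)^2\,dx=4\pi^2L(f_{6,10},2).$$
\end{thm}

One of the formulas proved in \cite{Zhou} is $\int_0^\infty I_0(x)^3K_0(x)^3x\,dx=\frac32L(f_{4,6},2)$. Since $\bI_2(x)=I_0(2\sqrt x)$ and $\bK_2(x)=2K_0(2\sqrt x)$, we obtain an archimedean form of Conjecture~\ref{conj:qin}:
$$\int_0^\infty(\bI_3\bK_3)^2\,dx=\int_0^\infty(\bI_2\bK_2)^3\,dx .$$

Two limitations should be stated. We do not prove the analog of Theorem~\ref{thm:main} for $\M_3^4$ and $\M_5^3$; see Remark~\ref{rek:remaining}. We also obtain nothing on the meromorphic continuation of $L(\M_N^\lambda,s)$ for general $\lambda$.

\subsection{Idea of the proof}

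\subsubsection{Removing the exponential}
Every tensor power of $\Kl_N$ is, modulo constant sheaves, the multiplicative convolution of $\Kl_N$ with the cohomology of a family of algebraic varieties over $\Gm$. In this way a representation $V$ gives a motivic sheaf $\cP^V$ on $\Gm$. For $V=\Sym^k$, one of its periods is
\begin{equation}\label{eq:period}
\varpi_{N,k}(t)=\sum_{m\geq0}t^m\sum_{m_1+\dots+m_k=m}\binom{m}{m_1,\dots,m_k}^{N}.
\end{equation}
A Plancherel formula (Theorem~\ref{thm:plancherel}) then computes the motive attached to $V\otimes W$ from $\cP^V$ and $\cP^W$. For $N=2$, this is a motivic version of the Hankel transform method of \cite{BBBG,Zhou}. Related product formulas for hyper-Bessel functions are studied in \cite{GRS}.

\subsubsection{Modular local systems}
The series $\varpi_{2,3}$ and $\varpi_{3,2}$ are both parametrized by modular forms of weight one and level $6$. This is the reason for the coincidence found by Qin. The series $\varpi_{4,2}$ is parametrized in level $10$. An isomorphism of irreducible local systems is motivic up to a constant motive of rank one, by the argument of the theorem of the fixed part, due to Deligne in Hodge theory and to Andr\'e \cite{Andre} for motivated cycles. A motive of rank one with trivial realizations is not known to be trivial, so this factor has to be determined. We do so in Propositions~\ref{prop:tate} and~\ref{prop:modular}.

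\subsubsection{Descent}
All of this takes place over $\bq$. The Galois representations of Example~\ref{exe:known} are used to single out the newform and to descend the isomorphisms to $\Q$.

\subsection{Organization of the article}
Section~\ref{sec:motives} recalls the motives and replaces the hypersurfaces that define them by smaller varieties. Section~\ref{sec:sheaves} constructs the sheaves $\cP^V$ and proves the Plancherel formula, in every rank. Theorem~\ref{thm:main} and Corollary~\ref{cor:deligne} are proved in Section~\ref{sec:evans}, and Theorem~\ref{thm:integrals} in Section~\ref{sec:integrals}.

\section{Kloosterman motives}\label{sec:motives}

In this section, we collect the facts on Nori motives that we need, and we compute the class of a Kloosterman motive modulo Tate motives. Varieties and motives are over $\bq\subset\CC$ unless we say otherwise, and motives have rational coefficients.

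\subsection{Some generalities on Nori motives}\label{sec:nori}
We use the following results.
\begin{itemize}
\item[(N1)] For each quasi-projective variety $S$ there is an abelian category $\cM(S)$ of perverse Nori motives, whose objects have finite length. It has an exact faithful realization functor to perverse sheaves on $S(\CC)$. The categories $D^b(\cM(S))$ carry the six operations and Verdier duality, compatibly with realization. Over a point one recovers Nori's category, and the cohomology of $a_!\Q$ is $\rH_c^*(S)$, where $a$ is the structure morphism \cite{IM,Ter,Tub}.
\item[(N2)] Nori motives have a weight filtration, and pure motives are semisimple \cite{Ara}, \cite[\S10.2]{HMS}.
\item[(N3)] For motives $M,M'$ over $\Q$, the group $\mathrm{Gal}(\bq/\Q)$ acts on $\Hom(M_{\bq},M'_{\bq})$, compatibly with the $\ell$-adic realization, and the invariants are $\Hom(M,M')$ \cite[Thm.\,9.1.16]{HMS}.
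\end{itemize}

A \textit{constituent} of a complex is a simple subquotient of one of its cohomology objects. A complex of motives over $\bq$ is \textit{Tate} if all its constituents are of the form $\Q(j)$. A variety is Tate if its compactly supported cohomology is. Finite sets, tori, smooth quadrics and complements of hyperplane arrangements are Tate, and so are their products.

Let $R$ be the Grothendieck ring of motives over $\bq$, and let $\LL=[\Q(-1)]$. As a $\Z[\LL^{\pm1}]$-module, $R$ is free on the simple motives taken up to Tate twist. We write $\alpha\equiv\beta$ if $\alpha-\beta\in\Z[\LL^{\pm1}]$. Freeness shows that $(\LL-1)\alpha\equiv0$ implies $\alpha\equiv0$.

Let $U$ be a smooth connected curve. A \textit{lisse motive} on $U$ is an object $\cA$ of $\cM(U)[-1]$ whose realization is a local system. If $j\colon U\to\overline U$ is the smooth compactification and $x\in\overline U$, we put $\cA^x=\rH^0(i_x^*j_*\cA)$. This motive realizes to the invariants of the local monodromy at $x$.

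\begin{lem}\label{lem:fixed}
\begin{enumerate}
\item A simple object of $\cM(U)$ whose realization has a nonzero constant subobject or quotient is of the form $a^*A[1]$.
\item If the complex local systems of two lisse motives $\cA,\cB$ are irreducible and isomorphic, then $\cB\simeq\cA\otimes a^*L$ for a motive $L$ of rank one.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\mathcal S$ be the object. By duality we may assume that there is a constant subobject. Then $A=\rH^{-1}(U,\mathcal S)$ is nonzero. The adjunction map $a^*A[1]\to\mathcal S$ is injective on realizations, so it is an isomorphism.

(2) By Schur's lemma, $L=\rH^0(U,\mathcal{H}om(\cA,\cB))$ has rank one and the evaluation map $\cA\otimes a^*L\to\cB$ is an isomorphism on realizations.
\end{proof}

\begin{lem}\label{lem:descent}
Let $M,M'$ be motives over $\Q$ with $M_\ell\simeq M'_\ell$ as Galois representations. Let $P$ be the space of linear maps $M_\ell\to M'_\ell$ that commute with some open subgroup of $\mathrm{Gal}(\bq/\Q)$. If $\dim_\Q\Hom(M_{\bq},M'_{\bq})\geq\dim_{\Q_\ell}P$, then $M\simeq M'$.
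\end{lem}
\begin{proof}
The injection $\Hom(M_{\bq},M'_{\bq})\otimes\Q_\ell\to P$ is bijective. By (N3), $\Hom(M,M')\otimes\Q_\ell$ is therefore the space of all Galois equivariant maps. The determinant is a nonzero polynomial on this space, so it is nonzero at some element of $\Hom(M,M')$.
\end{proof}

\subsection{The construction of the motives}
For $k\geq1$, let $X_k$ be the torus of $N\times k$ matrices $(x_{ij})$ with nonzero entries whose $k$ column products $\prod_i x_{ij}$ are all equal. We denote the common value by $\pi\colon X_k\to\Gm$, and the row sums by $r_1,\dots,r_N$. The group $S_k$ permutes the columns, and $\Gm^N$ acts freely by scaling the rows. These actions commute. The hypersurface used in \cite{FSY22,Qin} is
$$\cK_k=\{x\in X_k\mid \pi(x)=1,\ r_1+\dots+r_N=0\}.$$
It has dimension $d=nk-1$, and $\mu_N$ acts on it by scalars.

Let $V$ be a representation of $\mathrm{GL}_N$, given as the image of an idempotent $\sum c_\sigma\sigma\in\Q[S_k]$ in $\Std^{\otimes k}$. A superscript $V$ denotes the image of $\sum\mathrm{sign}(\sigma)^nc_\sigma\sigma$. For a variety $S$ with an action of $S_k$, we put $[S]^V=\sum_i(-1)^i[\rH_c^i(S)^V]\in R$.

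\begin{defn}
We set $\M^V=\bigl(\gr^W_d\rH_c^d(\cK_k/\mu_N)^V\bigr)(-1)$.
\end{defn}

Let $\lambda=(\lambda_1,\dots,\lambda_n)$, and let $V_\lambda$ be given by the Young symmetrizer of the partition $(\lambda_1+\dots+\lambda_n,\dots,\lambda_n)$ of $k=\sum i\lambda_i$. Then $\M^{V_\lambda}$ is the base change to $\bq$ of the motive $\M_N^\lambda$ of \cite[Def.\,3.3]{Qin}. For $V\otimes W$ we use the product of the two idempotents. Thus $\M^{V_\lambda}$ is a direct summand of $\M^{V\otimes W}$ whenever its partition occurs in the product of those of $V$ and $W$.

\begin{lem}\label{lem:pure}
We have $[\M^V]\equiv(-1)^d\,\LL\,[\cK_k/\mu_N]^V$.
\end{lem}
\begin{proof}
It suffices to show that all non-Tate constituents of $\rH_c^*(\cK_k)$ lie in $\gr^W_d\rH_c^d(\cK_k)$. The variety $\cK_k\subset\Gm^{nk}$ is the zero locus of the sum of $k$ copies of $y_1+\dots+y_n+1/(y_1\cdots y_n)$ in separate variables. This function has only nondegenerate critical points, so the singularities of $\cK_k$ are ordinary double points.

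The exponents of its monomials are the primitive ray generators of the fan of $(\mathbb P^n)^k$. Hence the exponents on any proper face of the Newton polytope are part of a basis of the lattice. Take a smooth projective toric variety whose fan refines the normal fan of this polytope. The closure of $\cK_k$ meets each boundary orbit transversally. The intersection is empty, or is the product of a torus with $\{1+z_1+\dots+z_j=0\}\subset\Gm^j$ for some $j$. So the boundary is Tate.

Blowing up the double points, we get a smooth projective variety $\widetilde\cK$. Both $\cK_k$ and $\widetilde\cK$ contain the smooth locus of $\cK_k$ as an open subset with Tate complement. Therefore $\rH_c^i(\cK_k)$ and $\rH^i(\widetilde\cK)$ have the same non-Tate constituents. The first group vanishes for $i<d$, because $\cK_k$ is an affine local complete intersection. By Poincar\'e duality, $\rH^i(\widetilde\cK)$ is Tate for all $i\neq d$. Finally, $\rH^d(\widetilde\cK)$ is pure of weight $d$.
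\end{proof}

\subsection{Matrices with vanishing row sums}
For $I\subset\{1,\dots,N\}$, let $Z_{k,I}\subset X_k/\Gm^N$ be the locus where $r_i=0$ for all $i\in I$. Let $Z_{k,I}^\circ$ be its open subset where the other row sums are nonzero. The two extreme cases are
$$Z_k=Z_{k,\{1,\dots,N\}},\qquad Y_k=Z_{k,\varnothing}^\circ .$$
The next statement is a form of the Cayley trick.

\begin{prop}\label{prop:cayley}
We have $[Z_{k,I}^\circ]^V\equiv(-1)^{N-|I|}[Z_k]^V$ and $[\M^V]\equiv(-1)^d\,\LL^N[Z_k]^V$.
\end{prop}
\begin{proof}
Any one row of a matrix in $X_k$ is determined up to scaling by the others, which are arbitrary. If $I$ is a proper subset, deleting a row outside $I$ identifies $Z_{k,I}$ with a product of tori and complements of hyperplane arrangements. So $Z_{k,I}$ is Tate, and the first formula follows by inclusion and exclusion.

Let $X^0\subset X_k$ be the locus where $\sum r_i=0$. It is a $\Gm$-torsor over $\cK_k/\mu_N$. Passing to an $S_k$-equivariant $\Gm$-torsor multiplies $[\ ]^V$ by $\LL-1$, since the torsor is a line bundle minus its zero section. Put $j=N-|I|$. The part of $X^0$ above $Z_{k,I}^\circ$ is the product of a $\Gm^I$-torsor over $Z_{k,I}^\circ$ with the variety $\{r\in\Gm^j\mid\sum r_i=0\}$ of possible nonzero row sums. The group $S_k$ acts trivially on the latter, whose class is
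$$c_j=\LL^{-1}\bigl((\LL-1)^j+(-1)^j(\LL-1)\bigr).$$
It follows that
$$(\LL-1)[\cK_k/\mu_N]^V\equiv\sum_{j=0}^N\binom Nj(-1)^jc_j(\LL-1)^{N-j}\,[Z_k]^V=(\LL-1)\,\LL^{N-1}[Z_k]^V.$$
We cancel $\LL-1$ and apply Lemma~\ref{lem:pure}.
\end{proof}

\begin{cor}\label{cor:small}
The motive $\M^V$ is Tate if $k\leq2$, if $N=2$ and $V$ is $\Sym^3$ or $\Sym^4$, and if $N=3$ and $V=V_{(0,2)}$.
\end{cor}
\begin{proof}
For $k\leq2$ the variety $Z_k$ has at most one point, and for $(N,k)=(2,3)$ it has two. In the two remaining cases $\M^V=0$. For $\M_2^4$, see \cite[Thm.\,1.8]{FSY22}. The rank of $\M_3^{(0,2)}$ is the dimension of the middle cohomology of the corresponding sheaf in large characteristic \cite[Thm.\,4.5]{Qin}. Geometrically this sheaf is $[-1]^*\Sym^2\Kl_3$. It is irreducible and totally wild at $\infty$ with Swan conductor $2$, and it has two unipotent Jordan blocks at $0$. So the dimension is $2-2=0$.
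\end{proof}

\section{Deconvolution of Kloosterman connections}\label{sec:sheaves}

In this section, we attach a simple perverse motive $\cP^V$ on $\Gm$ to a representation $V$, and we express $\M^{V\otimes W}$ in terms of $\cP^V$ and $\cP^W$.

\subsection{The sheaves \texorpdfstring{$\cP^V$}{PV}}
Scaling the rows gives
$$Y_k=\{x\in X_k\mid r_1=\dots=r_N=1\}.$$
Let $t\colon Y_k\to\Gm$ be the restriction of $\pi$, and put $\cF^V=(t_!\Q)^V\in D^b(\cM(\Gm))$.

From now on $\Kl_N$ denotes the Kloosterman connection. Up to shift, it is the direct image $\pi_!\,e^{r_1+\dots+r_N}$ of the exponential $\mathcal D$-module on $X_1$. Equivalently, it is the $N$-fold multiplicative convolution of $e^z$. It has trivial determinant, and its dual is $[(-1)^N]^*\Kl_N$. Its differential Galois group is $\mathrm{SL}_N$ for odd $N$ and $\mathrm{Sp}_N$ for even $N$; see \cite{Katz87} and \cite[\S2]{FSY22}. We write $\Kl_N^V$ for the connection associated with $V$.

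\begin{prop}\label{prop:simple}
Assume that $\Kl_N^V$ is irreducible and nonconstant.
\begin{enumerate}
\item Counted with multiplicity, exactly one constituent $\cP^V$ of $\cF^V$ is not of the form $a^*A[1]$. Its complex realization is simple and nonconstant.
\item If $\Kl_N^W\simeq[c]^*\Kl_N^V$ for some $c\in\bq^\times$, then $\cP^W$ and $[c]^*\cP^V$ have isomorphic complex realizations.
\end{enumerate}
\end{prop}
\begin{proof}
We use the Riemann--Hilbert correspondence to regard realizations as holonomic $\mathcal D$-modules, and we omit shifts. By the K\"unneth formula,
$$\Kl_N^V=(\pi_!\,e^{r_1+\dots+r_N})^V,$$
where the direct image is now taken from $X_k$. Stratify $X_k$ by the set $I$ of rows whose sum is zero. If $I\neq\varnothing$, scaling one row in $I$ preserves the stratum and the function $\sum r_i$, and it scales $\pi$. So this stratum contributes a constant complex. The stratum $I=\varnothing$ is $\Gm^N\times Y_k$, with $\pi=r_1\cdots r_N\,t$. It contributes the convolution $\Kl_N*_!\cF^V$. Hence $\Kl_N*_!\cF^V$ has exactly one nonconstant constituent, namely $\Kl_N^V$.

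Up to the sign of the coordinate, convolution with $e^z$ is the functor $j^*\,\mathrm{FT}\,j_!\,\mathrm{inv}^*$, where $j\colon\Gm\to\mathbb A^1$ is the inclusion and $\mathrm{FT}$ is the Fourier transform \cite[\S5.2]{Katz90}. This functor is exact. The Fourier transform permutes the simple holonomic modules on $\mathbb A^1$ and exchanges $\cO$ and $\delta_0$. The remaining simple modules correspond bijectively to the nonconstant simple modules on $\Gm$. Consequently, convolution with $e^z$ sends $\cO$ to $\cO$. It sends a nonconstant simple module to a module with exactly one nonconstant constituent, and it induces a permutation of the nonconstant simple modules.

The same is then true of convolution with $\Kl_N$, which moreover commutes with $[c]^*$. Thus the realization of $\cF^V$ has exactly one nonconstant constituent, the preimage of $\Kl_N^V$ under this permutation.

Let $\cP^V$ be the constituent of $\cF^V$ whose realization contains it. All other constituents are constant by Lemma~\ref{lem:fixed}(1). By the same lemma, the realization of $\cP^V$ has no constant subobject or quotient. As it has only one nonconstant constituent, it is simple. Both assertions follow.
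\end{proof}

\begin{prop}\label{prop:tate}
Assume in addition that $\M^V$ is Tate. Then $\rH_c^*(\Gm,\cP^V)$ is Tate. Moreover, in the Grothendieck group of $\cM(\Gm)$, we have $[\cF^V]=\pm[\cP^V]+a^*\alpha$ with $\alpha\in\Z[\LL^{\pm1}]$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:simple}, such an equality holds with some $\alpha\in R$. The realization of $\cP^V$ is simple and nonconstant and $\Gm$ is affine, so $\rH_c^i(\Gm,\cP^V)=0$ for $i\neq0$. Taking compactly supported cohomology and using Proposition~\ref{prop:cayley}, we get
$$\pm[\rH_c^0(\Gm,\cP^V)]+(\LL-1)\alpha=[Y_k]^V\equiv0 .$$
Reduce modulo $\LL-1$. The group $R/(\LL-1)R$ is free on the simple motives up to twist, and the constituents of the motive $\rH_c^0(\Gm,\cP^V)$ cannot cancel in it. So they are all Tate. Then $(\LL-1)\alpha\equiv0$, and therefore $\alpha\equiv0$.
\end{proof}

\subsection{A Plancherel formula}
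Let $\iota$ be multiplication by $(-1)^N$ on $\Gm$.

\begin{thm}\label{thm:plancherel}
Let $V\subset\Std^{\otimes k}$ and $W\subset\Std^{\otimes l}$. Assume that $\Kl_N^V$ and $\Kl_N^W$ are irreducible and nonconstant, and that $\M^V$ and $\M^W$ are Tate. Then
$$[\M^{V\otimes W}]\equiv\pm\,\LL^N\sum_i(-1)^i\bigl[\rH_c^i(\Gm,\cP^V\otimes\iota^*\cP^W)\bigr].$$
In particular, each non-Tate constituent of $\M^{V\otimes W}$ is a Tate twist of a constituent of $\rH_c^*(\Gm,\cP^V\otimes\iota^*\cP^W)$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:cayley}, we have to compute $[Z_{k+l}]^{V\otimes W}$. Split a matrix into its first $k$ and its last $l$ columns. On $Z_{k+l}$, the two blocks have opposite row sums. Stratify $Z_{k+l}$ by the set $I$ of rows in which these sums vanish. The strata are stable under $S_k\times S_l$.

Suppose that $I\neq\varnothing$. The stratum maps to $Z_{k,I}^\circ\times Z_{l,I}^\circ$. To recover a point from its image, we must choose the relative scaling of the two blocks in each row. It is forced in the rows outside $I$. In the rows of $I$, only the product of the scalings is forced, by the equality of the column products. So the stratum is an equivariant torsor under $\Gm^{|I|-1}$, and its contribution is
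$$(\LL-1)^{|I|-1}[Z_{k,I}^\circ]^V[Z_{l,I}^\circ]^W.$$
This lies in $\Z[\LL^{\pm1}]$ by Proposition~\ref{prop:cayley}.

Suppose that $I=\varnothing$. Scale the rows so that those of the first block have sum $1$. Then the first block lies in $Y_k$, and the negative of the second lies in $Y_l$. So the stratum is
$$\{(y,y')\in Y_k\times Y_l\mid t(y)=(-1)^Nt(y')\}.$$
By the K\"unneth formula, it contributes the class of $\rH_c^*(\Gm,\cF^V\otimes\iota^*\cF^W)$. Expand both factors as in Proposition~\ref{prop:tate}. The three terms that involve a constant class lie in $\Z[\LL^{\pm1}]$, and the fourth is the one in the statement.
\end{proof}

\subsection{A period}
Let $\mathbb S_{N,k}$ be the local system spanned by the analytic continuations of the series \eqref{eq:period}, on a sufficiently small Zariski open subset of $\Gm$.

\begin{prop}\label{prop:period}
If $\mathbb S_{N,k}$ is irreducible and nonconstant, it is the generic local system of the complex realization of $\cP^{\Sym^k}$.
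\end{prop}
\begin{proof}
Let $X'\subset X_k$ be the complement of the divisors $\{r_i=1\}$. The intersection of all $N$ divisors is $Y_k$. Any partial intersection, including $X_k$ itself, is stable under the scaling of some row, so it has constant direct image under $\pi$. Hence the only nonconstant constituent of $(\pi_!\CC_{X'})^{\Sym^k}$ is the realization of $\cP^{\Sym^k}$.

For small $t\neq0$, the compact torus $\gamma_t=\{|x_{ij}|=|t|^{1/N}\}$ of $\pi^{-1}(t)$ lies in the fiber $X'_t$. It has a class in $\rH_{nk}(X'_t,\CC)=\rH_c^{nk}(X'_t,\CC)$. The group $S_k$ acts on this class through $\mathrm{sign}^n$, so the class lies in the $\Sym^k$-component.

Integrate $\prod_i(1-r_i)^{-1}$ over $\gamma_t$ against the invariant form of total mass one. A monomial $\prod x_{ij}^{m_{ij}}$ has nonzero integral only if $m_{ij}=m_j$ is independent of $i$, and the integral is then $t^{m_1+\dots+m_k}$. The result is $\varpi_{N,k}(t)$. Thus $\mathbb S_{N,k}$ is a quotient of the local system generated by $\gamma_t$. The claim follows.
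\end{proof}

\section{Motivic conjectures of Evans type}\label{sec:evans}

In this section, we identify four of the sheaves $\cP^{\Sym^k}$ with sheaves on modular curves, and we deduce Theorem~\ref{thm:main} case by case.

\subsection{Modular parametrizations}\label{sec:param}
Put $q=e^{2\pi i\tau}$, $\eta_m=\eta(m\tau)$, $E_2=1-24q-\cdots$, and
$$F_{10}(\tau)=\tfrac1{12}\bigl(10E_2(10\tau)+5E_2(5\tau)-2E_2(2\tau)-E_2(\tau)\bigr).$$
We use the following known facts. In each row of the table below, $t(\tau)=\pm q+\cdots$ is a modular function for $\Gamma_1(\nu)$, $F$ is a modular form of weight $w$ for $\Gamma_1(\nu)$, and
$$\varpi_{N,k}(t(\tau))=F(\tau)$$
near $i\infty$. Moreover, $\varpi_{N,k}$ satisfies a linear differential equation of order $w+1$ over $\Q(t)$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccccl}
\toprule
$(N,k)$ & $\nu$ & $w$ & $t$ & $F$ & References\\
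\midrule
$(2,3)$ & $6$ & $1$ & $\eta_1^4\eta_6^8/(\eta_2^8\eta_3^4)$ & $\eta_2^6\eta_3/(\eta_1^3\eta_6^2)$ & \cite{Zag}, case C\\
$(3,2)$ & $6$ & $1$ & $\eta_1^3\eta_6^9/(\eta_2^3\eta_3^9)$ & $\eta_2\eta_3^6/(\eta_1^2\eta_6^3)$ & \cite{Zag}, case A\\
$(2,4)$ & $6$ & $2$ & $-(\eta_2\eta_6)^6/(\eta_1\eta_3)^6$ & $(\eta_1\eta_3)^4/(\eta_2\eta_6)^2$ & \cite{CCL}\\
$(4,2)$ & $10$ & $2$ & $(\eta_1\eta_2\eta_5\eta_{10}/F_{10})^{4/3}$ & $F_{10}$ & Y.~Yang; see \cite{Coo}\\
\bottomrule
\end{tabular}
\end{center}
The coefficients of $\varpi_{3,2}$ and $\varpi_{4,2}$ are Franel's sums $\sum_j\binom mj^3$ and $\sum_j\binom mj^4$. Those of $\varpi_{2,4}$ are the Domb numbers.

Let $\cH$ be the lisse motive on $Y_1(\nu)$ given by $\rH^1$ of the universal elliptic curve. At a cusp $y$, the motive $\cH^y$ is $\rH^1$ of a N\'eron polygon, which is $\Q(0)$. Hence $(\Sym^r\cH)^y=(\cH^y)^{\otimes r}=\Q(0)$.

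\begin{prop}\label{prop:modular}
Let $(N,k)$ be in the table. Let $\cP\in\cM(\Gm)$ have the same complex realization as $\cP^{\Sym^k}$, and assume that $\rH_c^0(\Gm,\cP)$ is Tate. Choose a dense open subset $U\subset\Gm$ such that $\cA=\cP[-1]|_U$ is lisse and $t\colon X_1(\nu)\to\mathbb P^1$ is \'etale and has no cusps above $U$. Then $t^*\cA$ is a Tate twist of $\Sym^w\cH$.
\end{prop}
\begin{proof}
Continuation of $F$ along loops in $t^{-1}(U)$ gives the functions $(c\tau+d)^wF$, where $(c,d)$ runs over the lower rows of $\Gamma_1(\nu)$. They span $\langle F,\tau F,\dots,\tau^wF\rangle$. Since $\mathbb S_{N,k}$ has rank at most $w+1$, its pullback is this local system, which is the realization of $\Sym^w\cH$. It is irreducible and nonconstant. By Proposition~\ref{prop:period} and Lemma~\ref{lem:fixed}(2),
$$t^*\cA\simeq\Sym^w\cH\otimes a^*L$$
for a motive $L$ of rank one.

The map $t$ is \'etale at the cusp $i\infty$ and sends it to $0$. Therefore $\cA^0\simeq(\Sym^w\cH)^{i\infty}\otimes L=L$. Let $j\colon\Gm\to\mathbb P^1$ be the inclusion. The cone of $j_!\cP\to j_*\cP$ gives an exact sequence
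$$\rH^{-1}(\Gm,\cP)\to\cA^0\oplus\cA^\infty\to\rH_c^0(\Gm,\cP).$$
The first term is zero and the last is Tate. So $L$ is a Tate motive.
\end{proof}

The realization of $\cP$ is a middle extension, so the stalk of $\cP[-1]$ at $x\in\Gm$ is $\cA^x$. This embeds into $(t^*\cA)^y$ for any $y$ above $x$. We obtain the following.

\begin{cor}\label{cor:stalk}
Up to a Tate twist, the stalk of $\cP[-1]$ at $x=t(y)\in\Gm$ is a submotive of $\Q(0)$ if $y$ is a cusp. Otherwise it is a submotive of $\Sym^w\rH^1(E_y)$, where $E_y$ is the elliptic curve at $y$.
\end{cor}

\subsection{The choice of the factors}\label{sec:factors}
By Pieri's rule, each motive $M$ of Theorem~\ref{thm:main} becomes over $\bq$ a direct summand of $\M^{V\otimes W}$, for $V$ and $W$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccc|ccc}
\toprule
$M$ & $\M_2^6$ & $\M_3^{(2,2)}$ & $\M_2^8$ & $\M_4^4$ & $\M_3^{(2,1)}$ & $\M_2^5$ & $\M_4^3$\\
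\midrule
$V$ & $\Sym^3$ & $\Sym^2$ & $\Sym^4$ & $\Sym^2$ & $\Sym^2$ & $\Sym^4$ & $\Sym^2$\\
$W$ & $\Sym^3$ & $V_{(0,2)}$ & $\Sym^4$ & $\Sym^2$ & $\wedge^2$ & $\Std$ & $\Std$\\
\bottomrule
\end{tabular}
\end{center}
The hypotheses of Theorem~\ref{thm:plancherel} hold by Corollary~\ref{cor:small} and the description of the differential Galois group. In every column, Proposition~\ref{prop:modular} applies to $\cP^V$, because of Proposition~\ref{prop:tate}.

For $N=3$ we have $\wedge^2\Kl_3\simeq\Kl_3^\vee\simeq\iota^*\Kl_3$, and so $\Kl_3^{V_{(0,2)}}\simeq\iota^*\Sym^2\Kl_3$. For even $N$, the map $\iota$ is the identity. Also, $\cP^{\Std}$ is the skyscraper at $1$, since $Y_1$ is a point. Propositions~\ref{prop:simple} and~\ref{prop:tate} now give two conclusions.
\begin{itemize}
\item[(a)] In the first four columns, $\iota^*\cP^W$ has the same complex realization as $\cP^V$, and Proposition~\ref{prop:modular} applies to it as well.
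\item[(b)] In the last three columns, $\iota^*\cP^W$ is a Tate twist of the skyscraper at $1$.
\end{itemize}

The newforms of even weight in Example~\ref{exe:known} have squarefree level and trivial character, so they do not have complex multiplication. Their Galois representations are thus absolutely irreducible on every open subgroup \cite{Rib}. The two motives of even weight have no Hodge classes. In all cases, $M_{\bq}$ is a simple motive of rank two.

\subsection{The motives \texorpdfstring{$\M_2^6$, $\M_3^{(2,2)}$, $\M_2^8$ and $\M_4^4$}{in weights 4 and 6}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Let $M$ be one of these motives, and let $f$ and $h$ be as in Example~\ref{exe:known}. The level of $f$ is the integer $\nu$ attached to $V$ in Section~\ref{sec:param}. For even $r\geq0$, put
$$\mathrm{W}_r=\gr^W_{r+1}\rH_c^1(Y_1(\nu),\Sym^r\cH).$$
This is the motive of cusp forms of weight $r+2$ on $\Gamma_1(\nu)$ \cite{Scholl}. All other constituents of $\rH_c^*(Y_1(\nu),\Sym^r\cH)$ are Tate.

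By Theorem~\ref{thm:plancherel}, a Tate twist of $M_{\bq}$ is a constituent of $\rH_c^*(\Gm,\cP^V\otimes\iota^*\cP^W)$. It has odd weight. By (a) and Corollary~\ref{cor:stalk}, the stalks of $\cP^V\otimes\iota^*\cP^W$ have even weights, so we may replace $\Gm$ by an open subset $U$ as in Proposition~\ref{prop:modular}.

Up to shift and twist, the compactly supported cohomology over $U$ is a direct summand of
$$\rH_c^*\bigl(t^{-1}(U),\Sym^w\cH\otimes\Sym^w\cH\bigr)=\bigoplus_{i=0}^w\rH_c^*\bigl(t^{-1}(U),\Sym^{2i}\cH\bigr)(i-w).$$
The stalks of $\Sym^{2i}\cH$ also have even weights, so we may replace $t^{-1}(U)$ by $Y_1(\nu)$. Hence a twist of $M_{\bq}$ is a constituent of some $\mathrm W_r$. By (N2), there is an injective morphism $u\colon M_{\bq}(j)\to\mathrm W_r$.

Over $\bq_\ell$, the realization of $\mathrm W_r$ is a sum of Galois representations of newforms $g$ of weight $r+2$ and level dividing $\nu$. Suppose that $u$ has a nonzero component at $g$. The realization of $u$ commutes with an open subgroup of the Galois group. Comparing Hodge--Tate weights, we see that $g$ has the same weight as $f$ and that $j=h$. By absolute irreducibility on open subgroups, $g$ is then the twist of $f$ by a Dirichlet character $\chi$.

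If $\chi$ were ramified at a prime $p$, then $p^2$ would divide the level of $g$, because $f$ is unramified or Steinberg at $p$. As $\nu$ is squarefree, $\chi$ is trivial and $g=f$. So $u$ is an isomorphism of $M_{\bq}(h)$ onto $\M(f)_{\bq}$. The space $P$ of Lemma~\ref{lem:descent} has dimension one, and that lemma gives $M(h)\simeq\M(f)$ over $\Q$.
\end{proof}

\subsection{The motive \texorpdfstring{$\M_3^{(2,1)}$}{M3(2,1)}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By Theorem~\ref{thm:plancherel} and (b), a Tate twist of $M_{\bq}$ is a constituent of the stalk of $\cP^V$ at $1$. Here $w=1$. Since $M$ has rank two and weight $9$, Corollary~\ref{cor:stalk} gives $M_{\bq}(4)\simeq\rH^1(E)$ for an elliptic curve $E$ over $\bq$. By Example~\ref{exe:known} and Faltings' isogeny theorem \cite{Fal}, $E$ is isogenous to $X_0(14)$. We conclude by Lemma~\ref{lem:descent}.
\end{proof}

\subsection{The motives \texorpdfstring{$\M_2^5$ and $\M_4^3$}{M25 and M43}}

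\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Let $M$ be $\M_2^5(2)$ or $\M_4^3(4)$, which has weight two. The preceding argument, now with $w=2$, shows that $M_{\bq}$ is a direct summand of $\Sym^2\rH^1(E)$ for some elliptic curve $E$. Since it has rank two, $E$ has complex multiplication, and $M_{\bq}$ is the complement $T(E)$ of the algebraic class in $\Sym^2\rH^1(E)$. The Frobenius eigenvalues of $M_\ell$ show that the field of complex multiplication is $K=\Q(\sqrt{-15})$.

All such curves are isogenous over $\bq$. So the two motives become isomorphic over $\bq$, and the space of morphisms between them contains a copy of $K\subset\mathrm{End}\,T(E)$. On the other hand, the space $P$ of Lemma~\ref{lem:descent} has dimension two, since on small open subgroups $M_\ell\otimes\bq_\ell$ is a sum of two distinct characters. Neither statement is affected by a twist by $\chi_5$.

It remains to compare the Galois representations over $\Q$. There are two newforms of weight $3$, level $15$ and character $\left(\frac{\cdot}{15}\right)$. They are twists of each other by $\left(\frac{\cdot}{5}\right)$, and their second Fourier coefficients are $1$ and $-1$ \cite{lmfdb}. The form attached to $\M_4^3$ has $a_2=-1$ \cite[proof of Prop.\,5.6]{Qin}.

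For $\M_2^5$, the Frobenius eigenvalues of $\Kl_2$ at the only point of $\Gm(\mathbb F_2)$ have sum $-1$ and product $2$. The trace on $\Sym^5$ is thus $-5$, and the formula of \cite{PTV,Livne} gives $a_2=-(-5+1)/4=1$. Hence $\M_4^3(4)$ and $\M_2^5(2)\otimes\chi_5$ have isomorphic $\ell$-adic realizations, and Lemma~\ref{lem:descent} applies.
\end{proof}

\subsection{Critical values}

\begin{proof}[Proof of Corollary~\ref{cor:deligne}]
An isomorphism of Nori motives over $\Q$ preserves the $L$-function. It also preserves the Betti and de Rham realizations with their comparison isomorphism, and hence Deligne's periods. For $\M(f)$, the conjecture is proved in \cite[\S7]{Del}. This settles the motives in (1), (2) and (3).

Let $M$ be one of the motives in (4). By (N3) and the shape of $M_\ell$, the action of $K$ on $M_{\bq}$ is defined over $K$ and not over $\Q$. Thus $M_K$ has rank one over $K$, and it lies in the category generated by abelian varieties and Artin motives. As a motive for absolute Hodge cycles, it is therefore the motive of its Hecke character \cite[Ch.\,I, \S5]{Sch}. Its restriction of scalars to $\Q$ is $M\otimes K$, for which Deligne's conjecture holds by \cite{Bla}. The conjecture is invariant under extension of the field of coefficients \cite[\S2]{Del}, so it holds for $M$.
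\end{proof}

\begin{rek}\label{rek:remaining}
Theorem~\ref{thm:plancherel} also applies to the two remaining motives of Example~\ref{exe:known}. It places a twist of $\M_3^4$ in the cohomology of $\cP^{\Sym^2}\otimes[-1]^*\cP^{\Sym^2}$. However, $t\mapsto-t$ does not preserve the cusps $\{0,\frac18,-1,\infty\}$ of $X_1(6)$. It places a twist of $\M_5^3$ in the stalk at $-1$ of the sheaf attached to the sums $\sum_j\binom mj^5$, for which we know no modular parametrization. In both cases a correspondence with a Kuga--Sato variety is still missing.
\end{rek}

\section{Moments of hyper-Bessel functions}\label{sec:integrals}

In this section, we prove Theorem~\ref{thm:integrals} by carrying out the construction of Section~\ref{sec:sheaves} on positive real points. Let $N\in\{3,4\}$, and write $\bI$, $\bK$ and $\varpi$ for $\bI_N$, $\bK_N$ and $\varpi_{N,2}$.

\subsection{The square of \texorpdfstring{$\bK$}{K}}
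We denote the Mellin transform by $\widehat G(s)=\int_0^\infty G(x)x^{s-1}dx$, so that $\widehat\bK(s)=\Gamma(s)^N$. In the integral for $\bK(x)^2$, with variables $y_i$ and $y_i'$, substitute $r_i=y_i+y_i'$ and $e^{b_i}=y_i/y_i'$. We obtain
\begin{equation}\label{eq:square}
\bK(x)^2=\int_0^{2^{-N}}\bK(x/t)\,\rho(t)\,\frac{dt}t .
\end{equation}
Here $\rho(t)\,dt/t$ is the image of the measure $db_1\cdots db_n$ on $\{\sum b_i=0\}\subset\mathbb R^N$ under $t=\prod(1+e^{b_i})^{-1}$.

The function $-\log t$ is strictly convex and has a nondegenerate minimum at $b=0$. It differs by a bounded amount from $\sum\max(b_i,0)$. The region where this sum is at most $1$ is the root polytope of type $A_n$, of volume $\binom{2n}n/n!$. Therefore
\begin{equation}\label{eq:ends}
\begin{gathered}
\rho(t)=(2^{-N}-t)^{(N-3)/2}\cdot(\text{a function holomorphic at }2^{-N}),\\
\int_t^{2^{-N}}\rho(u)\,\frac{du}u\sim\frac1{n!}\binom{2n}n|\log t|^n\quad\text{as }t\to0 .
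\end{gathered}
\end{equation}

For a function $G$, put $G^\sharp(t)=\int_0^\infty G(tx)\bK(x)\,dx$. Termwise integration gives $(\bI^2)^\sharp=\varpi$ for $0<t<2^{-N}$. By \eqref{eq:square},
\begin{equation}\label{eq:parseval}
\int_0^\infty G(x)\bK(x)^2\,dx=\int_0^{2^{-N}}G^\sharp(t)\,\rho(t)\,dt .
\end{equation}
For $G=\bI^2$ and $G=\bI_4\bJ_4$, the double integral converges absolutely. Indeed, $\bI\bK=O(x^{-1+1/N})$ and $\bJ_4=O(\bI_4\log x)$ at infinity, and all singularities at $0$ are logarithmic.

Let $\theta$ be the Euler operator. By Franel's recurrences (see \cite{Zag,Coo}), $\varpi$ is annihilated by $\cL=p_0(\theta)+t\,p_1(\theta)+t^2p_2(\theta)$, where
$$\cL=\begin{cases}
\theta^2-t(7\theta^2+7\theta+2)-8t^2(\theta+1)^2 & N=3,\\
\theta^3-2t(2\theta+1)(3\theta^2+3\theta+1)-4t^2(\theta+1)(4\theta+3)(4\theta+5) & N=4.
\end{cases}$$
As in the proof of Proposition~\ref{prop:modular}, the solutions of $\cL$ are the functions $Q(\tau)F(\tau)$, with $Q$ a polynomial of degree at most $N-2$.

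\begin{lem}\label{lem:ode}
We have $\cL\rho=0$ on $(0,2^{-N})$. For $N=4$, we have $(\bI_4\bJ_4)^\sharp=F\log q$.
\end{lem}
\begin{proof}
The $m$-th coefficient of $\varpi$ is $m!^N$ times that of $\bI^2$. So $\bI^2$ is annihilated by
$$\cL'=\theta^N(\theta-1)^Np_0(\theta)+x\,\theta^Np_1(\theta)+x^2p_2(\theta).$$
The symmetric square of the standard representation of the differential Galois group is irreducible. Hence $\cL'$ annihilates every product of two solutions of $\theta^N-x$.

The function $\bK$ is a solution of $\theta^N-(-1)^Nx$, so $\bK^2$ is annihilated by $\cL'$ with $x$ replaced by $(-1)^Nx$. By \eqref{eq:square}, its Mellin transform is $\Gamma(s)^N\widehat\rho(s)$. Dividing the resulting difference equation by $\Gamma(s+2)^N$, we find
$$p_0(-s)\widehat\rho(s)+p_1(-s-1)\widehat\rho(s+1)+p_2(-s-2)\widehat\rho(s+2)=0 .$$
This says that $\cL\rho=0$.

Now let $N=4$. The function $\bJ_4$ is a solution of $\theta^4-x$, so $\cL'$ annihilates $G=\bI_4(\bI_4+\varepsilon\bJ_4)$. Modulo $\varepsilon^2$, termwise integration gives
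$$G^\sharp(t)=\sum_{m\geq0}A_m\,t^{m+\varepsilon},\qquad A_m=\sum_{j=0}^m\binom{m+\varepsilon}j^4 .$$
For $m\geq2$, the coefficient of $t^{m+\varepsilon}$ in $\cL G^\sharp$ is $\Gamma(m+\varepsilon-1)^4$ times that of $x^{m+\varepsilon}$ in $\cL'G$, so it vanishes. For $m=0$ it is $\varepsilon^3$. For $m=1$ it is
$$(1+3\varepsilon)(2+4\varepsilon)-2(1+2\varepsilon)(1+3\varepsilon)=0 .$$
So $(\bI_4\bJ_4)^\sharp$ is a solution of $\cL$. It equals $\log t+o(1)$ at $0$, and it is therefore $F\log q$.
\end{proof}

In both cases we put $f=F^2\,q\,dt/dq$. Along $\tau=iy$, we then have $F^2\,dt=-2\pi f(iy)\,dy$.

\subsection{The case \texorpdfstring{$N=3$}{N=3}}
Here $t$ is a Hauptmodul for $\Gamma_0(6)$. The eta quotients show that its pole is the cusp $1/3$, where $F$ has a simple zero. So $f=q-2q^2-3q^3+\cdots$ is a cusp form of weight $4$ on $\Gamma_0(6)$. That space has dimension one, so $f=f_{4,6}$.

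The transformation law of $\eta$ shows that $t(iy)\to1/8$ and $F(iy)\to\infty$ as $y\to0$. Thus $t$ maps the imaginary axis bijectively onto $(0,1/8)$. By Lemma~\ref{lem:ode}, $\rho=(c_0+c_1y)F$. By \eqref{eq:ends}, $\rho$ is bounded near $1/8$, so $c_0=0$. The second part of \eqref{eq:ends} forces $\rho\sim6|\log t|$ at $0$, so $c_1=12\pi$. Now \eqref{eq:parseval} gives
$$\int_0^\infty\bI_3^2\,\bK_3^2\,dx=24\pi^2\int_0^\infty y\,f(iy)\,dy=6\,L(f_{4,6},2).$$

\subsection{The case \texorpdfstring{$N=4$}{N=4}}
Here $t$ is a Hauptmodul for the group $\Gamma_0(10)^+$ generated by $\Gamma_0(10)$ and its Atkin--Lehner involutions \cite{Coo}. The form $F=F_{10}$ is an eigenvector of these involutions, and $F(i/10y)=10y^2F(iy)$. So $f$ is invariant under $\Gamma_0(10)^+$ in weight $6$.

The function $t^3F^4$ has no zeros or poles in the upper half plane. At a pole of $t$, the orders of $t$ and $F$ are thus $-4e$ and $3e$ for some $e\geq1$, and $f$ is holomorphic there. The group $\Gamma_0(10)^+$ has genus zero, one cusp, and elliptic points of orders $2,2,4$. Its space of cusp forms of weight $6$ therefore has dimension one. So $f$ is a cuspidal eigenform. From $t=q-4q^2-6q^3+\cdots$ and $F=1+2q+10q^2+\cdots$ we get
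$$f=q-4q^2-26q^3+\cdots=f_{6,10}.$$

Put $y_0=1/\sqrt{10}$. There is no elliptic point $iy$ with $y>y_0$, so $t(iy)$ is strictly monotone on $(y_0,\infty)$. It cannot take the value $1/16$ there, since $\varpi$ is singular at $1/16$. At the elliptic point $iy_0$, the local monodromy sends a solution $Q(y)F$ to $10y^2Q(1/10y)F$. This is nontrivial, so $t(iy_0)$ is a singular point of $\cL$. Hence $t(iy_0)=1/16$.

By \eqref{eq:ends}, this monodromy changes the sign of $\rho$. So $\rho$ is a multiple of $(10y^2-1)F$. The second part of \eqref{eq:ends} forces $\rho\sim10|\log t|^2$ at $0$, and we conclude that $\rho=4\pi^2(10y^2-1)F$. By \eqref{eq:parseval} and Lemma~\ref{lem:ode},
$$\int_0^\infty\bI_4\,\bJ_4\,\bK_4^2\,dx=16\pi^4\int_{y_0}^\infty(y-10y^3)\,f(iy)\,dy .$$
The relation $f(i/10y)=-1000\,y^6f(iy)$ gives
$$-10\int_{y_0}^\infty y^3f(iy)\,dy=\int_0^{y_0}y\,f(iy)\,dy .$$
So the integral equals $16\pi^4\int_0^\infty y\,f(iy)\,dy=4\pi^2L(f_{6,10},2)$. This completes the proof of Theorem~\ref{thm:integrals}. \qed

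\end{document}
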